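\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cat}{\mathsf{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
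\DeclareMathOperator{\rk}{rk}

\title{Computing contiguity relations and Galois groups\\ with difference parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hypergeometric functions whose parameters differ by integers satisfy Gauss's contiguity relations, while $\log(x),\log(x+1),\ldots$ satisfy no algebraic relation at all. We give an algorithm that finds all relations of this kind for a linear differential system with rational coefficients. It computes generators of the difference ideal of algebraic relations among the solutions and their transforms under a finitely generated commutative semigroup, and hence the difference algebraic Galois group. It applies to every system if the semigroup shifts or rescales the argument and rescales the parameters, and to every Fuchsian system if it shifts the argument and the parameters. The order, the Galois group and the number of operators are arbitrary. The main step decides whether a completely reducible Fuchsian system has a contiguity relation and finds all shifts for which it has one.
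\end{abstract}

\section{Introduction}

Let $y$ solve a linear differential equation whose coefficients are rational in $x$ and in parameters $t$. Which algebraic relations hold among the functions obtained from $y$ by shifting or rescaling $x$ and $t$? Classical cases show how varied the answer is:
\begin{itemize}
\item The functions $\log(x+m)$, $m\in\Zb$, satisfy no relation \cite{Ostrowski}, whereas $y=\exp(x^2)$ satisfies $y(x)y(x+2)=e^2y(x+1)^2$.
\item Any three of the functions ${}_2F_1(a+i,b+j;c+l;x)$, $i,j,l\in\Zb$, are linearly dependent over $\Qb(a,b,c,x)$. These \emph{contiguity relations} express that the hypergeometric equation is gauge equivalent to its shifts.
\item Let $\omega=(x+c)\,dx/\sqrt{p(x)}$, with $p$ a squarefree quartic. The functions $\exp(\pm t\int\omega)$ solve a Fuchsian equation of order two. It is gauge equivalent to its shift $t\mapsto t+m$ exactly when $m\omega=df/f$ on the elliptic curve. Deciding whether some $m\neq0$ has this property is Abel's problem on pseudo-elliptic integrals.
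\end{itemize}

The relations are governed by a difference algebraic group. For one operator, this Galois group was introduced by Di Vizio, Hardouin and Wibmer \cite{DHW1,DHW2}. Ovchinnikov and Wibmer \cite{OW} developed the Tannakian formalism for semigroups in order to find all such relations. After treating the hypergeometric equation, they posed the problem of giving general algorithms, with termination criteria.

Termination is the difficulty. Hrushovski's algorithm \cite{Hrushovski,Feng} finds the relations among any finite set of transforms. By theorems of Wibmer \cite{Wibmer} and McGrath \cite{McGrath}, a difference algebraic group is defined by finitely many equations, so at some point no essentially new relation appears. These theorems do not say when. No bound in terms of the order and the degree is possible: for the system with solutions $\log(x)$ and $\log(x+m)$, the first relation between different transforms appears at distance $m$.

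In the present paper, we solve this problem when
\begin{itemize}
\item[(I)] the argument is shifted or rescaled, the parameters are rescaled, and the system is arbitrary;
\item[(II)] the argument and the parameters are shifted, and the system is Fuchsian, that is, all its singularities are regular.
\end{itemize}
Any variable may also be left fixed. In both cases we compute a finite set of transforms such that the translates of the relations among them generate all relations (Theorem~\ref{thm:main}). This yields equations for the Galois group and the difference transcendence degree of the solutions (Corollary~\ref{cor:group}). For other actions by shifts and rescalings, notably parameter shifts with irregular singularities, we do not obtain a complete algorithm. There, Theorem~\ref{thm:main} reduces the problem to finding the transforms that carry one irreducible system to another. We make no claim about efficiency.

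Our main technical result, Theorem~\ref{thm:contiguity}, solves that last problem in cases (I) and (II). In particular, \emph{it is decidable whether an irreducible Fuchsian equation has a contiguity relation}. Gauge equivalence with some unspecified iterate is the condition to which the criteria of \cite{DHW2} lead for almost simple groups. For transformations of $x$ without parameters, the equations with this property were classified by Sch\"afke and Singer \cite{SS}. For parameters, contiguity relations have been constructed for rigid equations \cite{Oshima} and for some equations with an accessory parameter \cite{HOSY}. Etingof and Varchenko \cite{EV} characterize them by periodicity of the monodromy, and Feng and Lu \cite{FL} study Galois groups when such a relation is given. We know of no earlier decision procedure. A single shift is easy to test, but the degree of the gauge transformation grows with the shift, so the shifts cannot be tested all at once by elimination.

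We avoid this growth by letting the parameters tend to infinity. Near infinity, a shift can be compensated by twisting with a line bundle on the spectral curve. This embeds all shifts of the equation into one orbit of a commutative algebraic group, along which isomorphism is a Zariski closed condition. The description of connections with a small parameter by spectral curves goes back to Wasow \cite{Wasow} and, for smooth spectral curves in rank two, to Arinkin \cite{Arinkin}. We need only a twisting operation, but for arbitrary spectral curves. The passage from contiguity to Galois groups uses the Goursat--Kolchin--Ribet argument \cite[\S1.8]{Katz}, the link between unipotent radicals and extensions \cite{Bertrand}, and a theorem of B\'eaur and Kari \cite{BK} on group shifts.

The plan is the following. Section~\ref{sec:basic} fixes the setting and lists the known algorithms that we use. Section~\ref{sec:one} treats equations of order one with algebraic coefficients. The contiguity problem is solved in Section~\ref{sec:contiguity}. In Section~\ref{sec:galois}, we compute the Galois group, and we close with an example showing that the problem is undecidable for free noncommutative semigroups.

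\section{Basic Definitions}\label{sec:basic}

\subsection{Shifts and rescalings}

Let $C$ be the algebraic closure of a finitely generated extension of $\Qb$, and put
$$t=(t_1,\ldots,t_r),\qquad k=\overline{C(t)},\qquad K=k(x).$$
The group $G=\Zb^d$ acts on $C(t,x)$ over $C$, not necessarily faithfully; for semigroups, see Remark~\ref{rem:semigroups}. We assume that each variable $z\in\{t_1,\ldots,t_r,x\}$ is either \emph{shifted}, $g(z)=z+b_z(g)$ with $b_z(g)\in C$, or \emph{rescaled}, $g(z)=q_z(g)z$ with $q_z(g)\in C^*$. A fixed variable counts as either. Let $\delta=d/dx$ if $x$ is shifted and $\delta=x\,d/dx$ otherwise, so that $\delta$ commutes with $G$.

Adjoin the variables one at a time, and embed each algebraic closure into the Puiseux series in $1/z$ over the previous one. A shift acts by $z^{1/e}\mapsto z^{1/e}(1+b/z)^{1/e}$. A rescaling acts by $z^{1/e}\mapsto q^{1/e}z^{1/e}$, with compatible roots chosen for a basis of $G$. This extends the action computably to $k$ and $\Kb$.

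If $N$ is the differential module of $\delta Y=AY$, then $gN$ denotes that of $\delta Y=g(A)Y$. The functors $N\mapsto gN$ form the action on differential modules considered in \cite{OW}. They are tensor equivalences, so intrinsic constructions commute with them. We use this without further comment.

\subsection{Galois groups and windows}

Fix an $n\times n$ matrix $A$ over $C(t,x)$, and let $M$ be its differential module over $K$. Choose fundamental matrices $Y_g$ of all $gM$ in a differential extension field of $K$ with constants $k$. For finite $V\subset G$, let $I_V$ be the ideal of relations over $K$ among the entries of $Y_g$ and $1/\det Y_g$, $g\in V$. Let $H_V$ be the differential Galois group of $\bigoplus_{g\in V}gM$. Put
$$I=\bigcup_V I_V,\qquad H=\varprojlim_V H_V\subset\prod_{g\in G}H_g .$$
All our groups are limits of countable surjective systems of algebraic groups over $k$, and we identify them with their $k$-points.

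\begin{defi}
Let $\Gamma$ be a closed subgroup of a product $\prod_{g\in G}\Gamma_g$, and let $\Gamma_V$ be its projection to the factors in $V$. A finite set $W\subset G$ containing $0$ is a \emph{window} for $\Gamma$ if
$$\Gamma=\big\{h\ :\ h|_{g+W}\in\Gamma_{g+W}\text{ for all }g\in G\big\}.$$
\end{defi}

A finite set that contains a window is a window.

\begin{lemma}\label{lem:ideal}
$W$ is a window for $H$ if and only if the $I_{g+W}$, $g\in G$, generate $I$.
\end{lemma}
\begin{proof}
Picard--Vessiot rings are torsors. So, after extending scalars to the field generated by the $Y_g$, left multiplication by $(Y_g^{-1})$ turns $I_V$ into the ideal of $H_V$, simultaneously for all $V$. Since group schemes in characteristic zero are reduced, the claim follows.
\end{proof}

\begin{lemma}\label{lem:devissage}
Let $\Gamma'_g\subset\Gamma_g$ be closed normal subgroups, $\Gamma'=\Gamma\cap\prod\Gamma'_g$, and $\Gamma''$ the image of $\Gamma$ in $\prod\Gamma_g/\Gamma'_g$. Suppose that $\Gamma'_V=\Gamma_V\cap\prod_{g\in V}\Gamma'_g$ for all finite $V$. Then a common window for $\Gamma'$ and $\Gamma''$ is a window for $\Gamma$.
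\end{lemma}
\begin{proof}
Let $h|_{g+W}\in\Gamma_{g+W}$ for all $g$. The image of $h$ lies in $\Gamma''$, so after multiplying by an element of $\Gamma$ we have $h\in\prod\Gamma'_g$. Then $h|_{g+W}\in\Gamma'_{g+W}$ for all $g$, and $h\in\Gamma'$.
\end{proof}

\subsection{Known algorithms}

We use the following.
\begin{itemize}
\item[(A1)] Quantifier elimination over algebraically closed fields, the usual algorithms for function fields, and Gr\"obner bases for modules over $\Qb[G]$ and $\Zb[G]$, including intersection and contraction \cite{GTZ}.
\item[(A2)] For differential modules over $K$, one can test isomorphism and compute homomorphisms, composition factors and formal solutions \cite[Chapters~3 and~4]{vdPS}. One can compute the Galois group, and the ideal of relations of the fundamental matrix normalized at an ordinary point \cite{Hrushovski,Feng}. So the length of a module over $\Kb$ is known, and a composition series over $\Kb$ can be found by search.
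\item[(A3)] One can compute the $\Zb$-linear relations among finitely many points of $\Gb_a$, $\Gb_m$ or a Jacobian over a finitely generated field; see \cite{Masser,CS}.
\end{itemize}
Here is a short argument for the last two cases of (A3). The group of rational points is the sum of a finite group and a free abelian group. Find a prime $\ell$ for which it has no $\ell$-torsion. Then search for points that are independent modulo $\ell$ and whose span contains nonzero multiples of the given points. Such points exist and are $\Zb$-independent, and what remains is a finite computation with torsion points.

By (A3), one can compute the preimage of a closed coset under a homomorphism $G\to\Gb_a^i\times\Gb_m^j$.

\subsection{Transporters}

For elements $\lambda,\lambda'$ of a $G$-set, the \emph{transporter} is $T(\lambda,\lambda')=\{g:g\lambda=\lambda'\}$. It is empty or a coset of the stabilizer of $\lambda$. To \emph{compute} it means to decide whether it is empty and, if not, to give one element and generators of the stabilizer. Differential modules are taken up to isomorphism here.

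\begin{rem}\label{rem:orbit}
Suppose that equality is decidable, that $T(\lambda,\lambda')$ lies in a known coset $g_0+G'$, and that $G'\lambda$ is finite. Then $T(\lambda,\lambda')$ is computed by listing the $G'$-orbit of $g_0\lambda$.
\end{rem}

\begin{lemma}\label{lem:transporters}
Transporters are computable for
\begin{enumerate}
\item finite subsets of $k^j$, and finite sets of places of a $G$-stable finite extension of $K$;
\item finite Galois extensions $L$ of $C'(t,x)$, where $C'\subset C$ is a finitely generated field over which $C$ is algebraic and the action is defined.
\end{enumerate}
\end{lemma}
\begin{proof}
The action on the variables factors through a group $\Gb=\Gb_a^i\times\Gb_m^{r+1-i}$. For closed subvarieties over $C$ of $\Ab^r\times\Ab^j$ or $\Ab^r\times\Pb^1$, the transporter in $\Gb$ is found by (A1), and so the one in $G$ by (A3). An object in (1) determines such a subvariety and is determined by it up to finitely many choices. So Remark~\ref{rem:orbit} applies.

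For (2), use the branch divisor of $LC$ over $\Ab^{r+1}_C$. There are finitely many covers of given degree with this branch divisor, so its stabilizer has a finite orbit on $LC$. The stabilizer of $LC$ is finitely generated, so it stabilizes $LC''$ for some finite extension $C''/C'$. Hence it has a finite orbit on $L$, and Remark~\ref{rem:orbit} applies again.
\end{proof}

\begin{defi}
A finite set $W\subset G$ is \emph{adapted} to a finite subset $\Lambda_0$ of a $G$-set if it contains $0$, generators of the stabilizer of each element of $\Lambda_0$, and an element of each nonempty transporter between elements of $\Lambda_0$.
\end{defi}

\begin{lemma}\label{lem:chain}
If $W$ is adapted to $\Lambda_0$, then, for every $\lambda$, any two elements of $\{g:\lambda\in g\Lambda_0\}$ are joined within this set by a chain with steps in $\pm W$.
\end{lemma}
\begin{proof}
Let $\lambda=g_1\lambda_1=g_2\lambda_2$ with $\lambda_i\in\Lambda_0$, and take $w\in W\cap T(\lambda_1,\lambda_2)$. Then $g_2+w-g_1$ stabilizes $\lambda_1$. Go from $g_1$ to $g_2+w$ along generators of this stabilizer, and then to $g_2$.
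\end{proof}

\section{Equations of Order One}\label{sec:one}

The logarithmic derivatives form a $\Qb$-subspace $\delta\log\Kb^*$ of $\Kb$, and the quotient classifies the differential modules of rank one over $\Kb$.

\begin{prop}\label{prop:one}
One can compute generators of the module of $\Qb[G]$-linear relations among finitely many given elements of $\Kb/\delta\log\Kb^*$.
\end{prop}

For $d=0$, compare \cite{CS}.

\begin{proof}
Call a $\Qb[G]$-module \emph{effective} if the relations among any finitely many given elements can be computed. We use two observations.
\begin{itemize}
\item[(a)] If $P\to P''$ is a computable homomorphism with effective target and kernel, then $P$ is effective. Indeed, compute the relations among the images, apply them to the given elements, and compute the relations among the results.
\item[(b)] Let $P=\bigoplus_\lambda P_\lambda$, with $gP_\lambda=P_{g\lambda}$ and with computable components and transporters. If the $P_\lambda$ are uniformly effective over the stabilizers, then $P$ is effective. Indeed, move all components of the given elements to representatives $\lambda$ of their orbits, and present the submodules of the $P_\lambda$ that they generate. The given elements lie in the direct sum of the induced modules, which have the same presentations.
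\end{itemize}
Let $C'$ be as in Lemma~\ref{lem:transporters}. A discrete $\Qb$-linear representation $P$ of $\Gal(\Kb/C'(t,x))$ decomposes as $\bigoplus_LP_L$, where $P_L$ is the sum of the simple subrepresentations with kernel $\Gal(\Kb/L)$. The components are computed with central idempotents. So, for $\Kb$ and for $\Kb/\delta\log\Kb^*$, observation (b) allows us to assume that the given elements come from a $G$-stable finite extension $L$ of $C'(t,x)$.

\emph{Step 1.} For a character $\chi\colon G\to C^*$, let $\Kb(\chi)$ be $\Kb$ with the action twisted by $\chi$. We show that it is effective, by induction on the number of variables. With no variables, this is elimination in a finitely generated $\Qb$-algebra. In general, choose $C'$ containing the values of $\chi$ and reduce to $L$ as above. Map $Lk$ to the direct sum of its principal parts at all places over $k$. The kernel is $k(\chi)$.

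At a place, take a local parameter $\varpi$ with $\varpi^e=x-p$ or $\varpi^e=1/x$. Modulo $\varpi^2$, the stabilizer of the place multiplies $\varpi$ by elements of $C^*$. So the principal parts of bounded order have a finite filtration with quotients of the form $k(\chi')$. These are effective by induction, and we conclude by (a), (b) and Lemma~\ref{lem:transporters}. It follows that $k/\Qb$ is effective too: add $1$ to the given elements.

\emph{Step 2.} The field $L$ is the function field of a curve over the finitely generated field $L\cap k$. Identify $a\in L$ with the differential $a\,dx/\delta(x)$; this commutes with $G$. Taking norms shows that the image of $L$ in $\Kb/\delta\log\Kb^*$ is the space of differentials modulo $\Qb\,d\log L^*$. Send a differential to its principal parts, with the residues taken modulo $\Qb$. The target is effective, as in Step~1.

The kernel consists of the classes of differentials with simple poles and rational residues. The residue divisor maps it to $\mathrm{Pic}^0\otimes\Qb$. This space is finite-dimensional by the Mordell--Weil--N\'eron theorem. It is effective by (A3), since we can add translates of the given elements until their span is stable. Finally, a class with trivial image has a unique holomorphic representative, found by Riemann--Roch. The holomorphic differentials form a submodule of $\Kb$, which is effective by Step~1. Now apply (a) twice.
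\end{proof}

\section{Contiguity Relations}\label{sec:contiguity}

\begin{theo}\label{thm:contiguity}
Let $N$ and $N'$ be semisimple differential modules over $C(t,x)$. Suppose that
\begin{itemize}
\item[\rm(I)] all parameters are rescaled, or
\item[\rm(II)] all variables are shifted, and $N$ and $N'$ are Fuchsian.
\end{itemize}
Then $T(N,N')=\{g\in G: gN\cong N'\}$ is computable.
\end{theo}

In case (II), $T(N,N)$ is the lattice of shifts for which $N$ has a contiguity relation. The relations themselves are then found by (A2).

\begin{cor}\label{cor:simple}
The same holds for simple differential modules $S$ and $S'$ over $K$.
\end{cor}
\begin{proof}
Both are defined over $k'(x)$ for a finite Galois extension $k'/C(t)$. Let $N$ and $N'$ be their restrictions of scalars to $C(t,x)$. Over $K$, these are the direct sums of the conjugates of $S$ and of $S'$. Hence $T(S,S')\subset T(N,N')$, and the stabilizer of $N$ permutes the conjugates of $S$. Apply Remark~\ref{rem:orbit}.
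\end{proof}

\subsection{Rescaled parameters}

We first prove case (I), in which the gauge transformations have bounded degree. Let $\Gb$ be as in the proof of Lemma~\ref{lem:transporters}. Take any $g\in\Gb(C)$, extended to $k$ in some way, and an isomorphism $h\colon gN\to N'$. The poles of $h$ lie among $\infty$ and the poles of the two systems.

At a point with local coordinate $z$, the module $N$ has a formal fundamental matrix $\Phi z^\Lambda e^{Q}$. Here $\Phi$ is a matrix of Puiseux series, $Q$ is a diagonal polar part, and $\Lambda$ is constant and commutes with $Q$. At all but finitely many points, $\Phi\in\GL(k[[z]])$ and $\Lambda=Q=0$. The formal fundamental matrices of $gN$ are obtained by applying $g$. This preserves the orders of $\Phi^{\pm1}$ and replaces $\Lambda$ by $g(\Lambda)$. Let $\Phi_g$ and $\Phi'$ be the series for $gN$ and $N'$ at the same point. The entries of $\Phi'^{-1}h\Phi_g$ are then combinations of powers $z^m$ with
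$$m=\theta'-g(\theta)\in\Qb,$$
where $\theta$ and $\theta'$ are eigenvalues of matrices $\Lambda$ of $N$ and $N'$.

Let $c(\theta)$ be the constant term of the iterated Laurent expansion of the normalized trace of $\theta$ to $C(t)$. As $g$ rescales $t$, we have $c(g\theta)=c(\theta)$. So $m=c(\theta')-c(\theta)$ lies in a computable finite set, and we obtain a bound for the pole orders of $h$ that does not depend on $g$.

The existence of $h$ now means that a finite linear system, with coefficients rational in $g$ and $t$, has an invertible solution over $C(t)$. This defines a computable constructible subset of $\Gb(C)$. It is empty or a coset, hence closed, and (A3) gives $T(N,N')$.

\subsection{Shifted parameters: the spectral curve}

We turn to case (II), put $T=T(N,N')$, and argue by induction on $d$. The case $d=0$ is an isomorphism test. If $T$ is known to lie in a coset $g_0+G'$, we may replace $(N,G)$ by $(g_0N,G')$, and we are done if $G'$ has smaller rank. We may also pass to a subgroup of finite index, treating its cosets one at a time. In particular, by Lemma~\ref{lem:transporters}, we may assume that a finite set of places, or a finite subset of $k^j$, that is canonically attached to $N$ is $G$-stable and equals the one attached to $N'$.

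Apply this to the finite singular points, that is, the $p\in k$ for which $N$ is not trivial over $k((x-p))$. If there are none, then $N$ and $N'$ are trivial and we are done. Otherwise subtract their mean from $x$; then $G$ fixes $x$.

Write $g(t)=t+b(g)$. After changing the parameters linearly and absorbing the fixed ones into $C$, the set $b(G)$ spans $C^r$. Then $C(t)^G=C$, so a finite subset of $k$ that is stable under $G$ and $\Gal(k/C(t))$ lies in $C$. Hence the set $\Sigma$ consisting of $\infty$ and the singular points lies in $\Pb^1(C)$. The exponents at a point of $\Sigma$ are defined modulo $\Zb$, so their gradients with respect to $t$ form a canonical finite set. We may thus assume that these gradients are constant, that is,
\begin{equation}\label{eq:exponents}
\text{every exponent of $N$ and $N'$ has the form }\ell(t)+c,
\end{equation}
with $\ell$ a linear form over $C$ and $c\in C$.

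Let $v=(v_1,\ldots,v_r)$ be new indeterminates, and put
$$C_0=\overline{C(v)},\qquad E=\overline{C_0(x)},\qquad O=C_0[[\hbar]],\qquad F=C_0((\hbar)).$$
For $w\in C_0^r$, let $N(w)$ be the module over $F(x)$ obtained by the substitution
$$t=v/\hbar+w.$$
This is an extension of the field of constants. So it preserves semisimplicity and the dimensions of Hom spaces, and it keeps non-isomorphic modules non-isomorphic. We have $(gN)(w)=N(w+b(g))$. Moreover, $N(w)$ is obtained from $N(0)$ by the Taylor automorphism
$$\varphi_w(f)=\sum_{\alpha\in\N^r}\frac{\hbar^{|\alpha|}w^\alpha}{\alpha!}\frac{\partial^\alpha f}{\partial v^\alpha},$$
which fixes $\hbar$ and $C(x)$ and is the identity modulo $\hbar$. Let $\partial_g$ be the derivative with respect to $v$ in the direction $b(g)$. We write $\partial_1,\ldots,\partial_d$ for those given by the basis of $G$, and $f'=df/dx$.

The next lemma is the classical formal splitting lemma; compare \cite[\S25]{Wasow}.

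\begin{lemma}\label{lem:splitting}
Let $R$ be a field or a power series ring over a field, with a derivation $\partial$, and let $e\geq1$. Let $\mathcal M$ be a finite free $R[[\varepsilon]]$-module with an additive map $D$ such that $D(fm)=fD(m)+\varepsilon^e\partial(f)m$, where $\partial\varepsilon=0$. Every factorization of the characteristic polynomial of $D\bmod\varepsilon$ into pairwise comaximal monic factors comes from a unique $D$-stable decomposition of $\mathcal M$. There is no nonzero morphism between two such modules with comaximal characteristic polynomials.
\end{lemma}
\begin{proof}
If $A_1$ and $A_2$ have comaximal characteristic polynomials, then $X\mapsto A_1X-XA_2$ is bijective. So the off-diagonal blocks of $D$ can be removed order by order. Applied to the lowest term of a morphism, the same fact gives the last assertion, and hence uniqueness.
\end{proof}

\begin{lemma}\label{lem:spectral}
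We may assume that there is a monic squarefree $\Pi\in C_0(x)[\xi]$ with the following properties.
\begin{enumerate}
\item $N(0)$ and $N'(0)$ have bases in which $\hbar\nabla_{d/dx}$ has a matrix over $C_0(x)[\hbar]_{(\hbar)}$. The roots of $\Pi$ are the eigenvalues of these two matrices modulo $\hbar$.
\item In the product of function fields $B=C_0(x)[\xi]/(\Pi)$, we have $\partial_i\xi=f_i'/f_i$ with $f_i\in B^*$. At every place $Q$ of $B$, the ramification index $e_Q$ divides $\ord_Qf_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose cyclic vectors of $N$ and $N'$, with operators $\nabla^m+\sum a_i\nabla^{m-i}$. Let $\kappa$ be the maximum of $1$ and all $\deg_t(a_i)/i$, where $\deg_t$ is the total degree of the numerator minus that of the denominator. Put $\hbar=\varepsilon^e$, with $e$ the denominator of $\kappa$, and $D=\hbar^\kappa\nabla$. In the bases formed by the $D$-iterates of the cyclic vectors, $D$ has matrices that are regular at $\varepsilon=0$. The $i$th coefficient of the characteristic polynomial modulo $\varepsilon$ is zero or homogeneous of degree $\kappa i$ in $v$. So each eigenvalue $\lambda\in E$ satisfies
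\begin{equation}\label{eq:euler}
\sum_jv_j\,\partial\lambda/\partial v_j=\kappa\lambda .
\end{equation}
If $\kappa>1$, some eigenvalue is nonzero.

By Lemma~\ref{lem:splitting}, over $E((\varepsilon))$ we have $N(0)=\bigoplus N_\lambda$ and $N'(0)=\bigoplus N'_\lambda$, and $g\in T$ implies $\varphi_{b(g)}N_\lambda\cong N'_\lambda$. We may therefore assume that $N_\lambda$ and $N'_\lambda$ have the same rank $n_\lambda$. Let $\Omega_\lambda=n_\lambda\lambda\hbar^{-\kappa}+\cdots$ and $\Omega'_\lambda$ be the traces of their connection matrices. Taking determinants, we find for $g\in T$ that
$$\varphi_{b(g)}(\Omega_\lambda)-\Omega'_\lambda=u'/u,\qquad u\in E((\varepsilon))^*.$$
The right-hand side lies in $E[[\varepsilon]]$, and its constant term is in $\delta\log E^*$. The coefficient of $\hbar^{1-\kappa}$ on the left is $n_\lambda\partial_g\lambda+c_\lambda$, where $c_\lambda$ is computable and independent of $g$.

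If $\kappa>1$, this coefficient must vanish. For $\lambda\ne0$, the homomorphism $g\mapsto\partial_g\lambda$ is nonzero by \eqref{eq:euler}, since $b(G)$ spans $C^r$. So $T$ lies in a computable coset of smaller rank, and we are done.

If $\kappa=1$, then (1) holds, and $n_\lambda\partial_g\lambda+c_\lambda\in\delta\log E^*$ for all $g\in T$. These conditions can be solved by Proposition~\ref{prop:one} with $d=0$. Unless they have no solution or lower the rank, $\partial_g\lambda\in\delta\log E^*$ for all $g$ and $\lambda$. Taking norms, a positive multiple of each $\partial_i\xi$ is a logarithmic derivative in $B$. We obtain (2) by replacing $G$ with a suitable multiple.
\end{proof}

\subsection{Twisting on the spectral curve}

Let $\Cat$ be the category of pairs $(\E,D)$, where $\E$ is a vector bundle on $\Pb^1_O$ and
$$D\colon\E\to\E\otimes\Omega^1(\log\Sigma),\qquad D(fe)=fD(e)+\hbar\,e\otimes df,$$
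is an $O$-linear map such that the eigenvalues of $D_{d/dx}$ modulo $\hbar$ are roots of $\Pi$. The generic stalk $\E_\eta$, with $\nabla=D/\hbar$, is a differential module over $F(x)$. Put $\E_j=\E/\hbar^j\E$.

For $s\in\Sigma$, choose a set $\Theta_s$ of representatives modulo $\Zb$ for the exponents of $N\oplus N'$ at $s$. Let $\Cat_w\subset\Cat$ be the full subcategory on which the eigenvalues of $\res_s\nabla$ lie in $\Theta_s(v/\hbar+w)$ for all $s$.

\begin{lemma}\label{lem:models}
\begin{enumerate}
\item For $\E,\E'\in\Cat_w$, we have $\Hom(\E,\E')\otimes_OF=\Hom(\E_\eta,\E'_\eta)$. This space has dimension at least $\nu$ if and only if $\dim_{C_0}\Hom(\E_j,\E'_j)\geq j\nu$ for all $j$.
\item The class of modules $\E_\eta$, $\E\in\Cat_w$, is closed under submodules.
\item One can compute $\E,\E'\in\Cat_0$ with $\E_\eta=N(0)$ and $\E'_\eta=N'(0)$. Their transforms $\E(w)$ and $\E'(w)$ under $\varphi_w$ lie in $\Cat_w$ and have generic stalks $N(w)$ and $N'(w)$.
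\end{enumerate}
\end{lemma}
\begin{proof}
(1) No two allowed exponents differ by a nonzero integer, so a horizontal rational map has no poles on $\Pb^1_F$. The de Rham complex of $\mathcal Hom(\E,\E')$ has coherent $O$-flat terms. Its hypercohomology groups $\mathbb H^i$ are therefore finitely generated over $O$, and there is an exact sequence
$$0\to\mathbb H^0/\hbar^j\mathbb H^0\to\Hom(\E_j,\E'_j)\to\mathbb H^1[\hbar^j]\to0 .$$
Here $\mathbb H^0=\Hom(\E,\E')$ is free, and the dimension of the last term is bounded in $j$.

(2) The intersection of $\E$ with a submodule of $\E_\eta$ is a saturated $D$-stable subsheaf. It is reflexive on a regular scheme of dimension two, hence locally free. It is a subbundle in codimension one, so its exponents and its eigenvalues modulo $\hbar$ are among those of $\E$.

(3) Take the logarithmic extension of $N$ to $\Pb^1$ with exponents in the $\Theta_s$ \cite[II.5]{Deligne}, and put $t=v/\hbar$. Let $\E$ consist of those of its sections whose coordinates in the basis of Lemma~\ref{lem:spectral} are regular at $\hbar=0$. This sheaf is coherent and reflexive, hence locally free. It is $D$-stable, as this can be checked in codimension one. It is defined over $C_0[\hbar]_{(\hbar)}$, so it is computable. The same applies to $N'$. The last claim holds because $\varphi_w$ fixes $\Sigma$ and is the identity modulo $\hbar$.
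\end{proof}

For any $\E\in\Cat$, let $\mathcal V_j$ be the space of rational sections of $\E_j$ on $\Pb^1_{C_0}$. Lemma~\ref{lem:splitting} over $E[[\hbar]]$ gives projectors $\pi_\lambda$, indexed by the roots of $\Pi$. For $f\in B$, the operator $\sum_\lambda f(\lambda)\pi_\lambda$ is Galois invariant. So $B$ acts on the $\mathcal V_j$, compatibly with $j$, with $\hbar$ and with all morphisms, and
\begin{equation}\label{eq:leibniz}
[D,f]=\hbar\,df,\qquad f\in B.
\end{equation}

Let $\Sigma'$ consist of $\Sigma$ and the zeros of the discriminant of $\Pi$. For $p\in\Pb^1(C_0)$, let $z$ be $x-p$ or $1/x$. Let $\widehat\E_p$ be the completed stalk, a free $C_0[[z,\hbar]]$-module, and put $B_p=B\otimes_{C_0(x)}C_0((z))$. By Lemma~\ref{lem:models}(3), $\xi$ is integral outside $\Sigma$, and $z\xi\,dx/dz$ is integral at the places $Q$ over $\Sigma$. Let $\rho_Q$ be its value at such a place. Lemma~\ref{lem:splitting} with $R=C_0[[z]]$, together with its uniqueness statement, gives the following.
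\begin{itemize}
\item[(i)] If $p\notin\Sigma'$, the roots of $\Pi$ lie in $C_0[[z]]$ and are distinct modulo $z$. So $\widehat\E_p$ is stable under the integral elements of $B_p$.
\item[(ii)] If $p\in\Sigma$, then $\widehat\E_p=\bigoplus_\rho\widehat\E_{p,\rho}$, according to the eigenvalues $\rho$ of $\res_pD$ modulo $\hbar$. The projector onto $\widehat\E_{p,\rho}$ is the idempotent of $B_p$ supported on the places with $\rho_Q=\rho$.
\end{itemize}
Put $n_{iQ}=\ord_Q(f_i)/e_Q\in\Zb$. Residues commute with the derivations $\partial_i$, so $\ord_Qf_i=\res_Q(\partial_i\xi\,dx)=\partial_i\res_Q(\xi\,dx)$. Therefore
\begin{equation}\label{eq:orders}
n_{iQ}=\partial_i\rho_Q\ \text{ if $Q$ lies over $\Sigma$},\qquad n_{iQ}=0\ \text{ otherwise}.
\end{equation}

For each $Q$ over $\Sigma'$, write $f_i=c_{iQ}z^{n_{iQ}}\psi_{iQ}$ with $c_{iQ}\in C_0^*$ and $\psi_{iQ}(Q)=1$. Define an algebraic group $J$ and a homomorphism $\iota\colon G\to J$ by
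$$J=C_0^d\times\prod_{Q\text{ over }\Sigma'}C_0^*,\qquad \iota(g)=\Big(g,\ \big(\textstyle\prod_ic_{iQ}^{g_i}\big)_Q\Big).$$
We write elements of $J$ as $a=(\mu,u)$, and extend $b$ linearly to $C_0^d$.

\begin{prop}\label{prop:twist}
There are $O$-linear functors $\tau_a\colon\Cat\to\Cat$, $a\in J$, such that
\begin{enumerate}
\item $\tau_a\tau_{a'}\cong\tau_{aa'}$, and the identity of $J$ acts trivially;
\item $\tau_a$ maps $\Cat_{w+b(\mu)}$ to $\Cat_w$;
\item $(\tau_{\iota(g)}\E)_\eta\cong\E_\eta$ for all $g\in G$ and $\E\in\Cat$.
\end{enumerate}
\end{prop}
\begin{proof}
For $p\in\Sigma'$, put
$$\gamma_{a,p}=\Big(u_Q\prod_i\psi_{iQ}^{\mu_i}\Big)_{Q|p}\in B_p^*,$$
where the powers are binomial series. Let $(\tau_a\E)_j$ be the sheaf with rational sections $\mathcal V_j$ obtained from $\E_j$ by multiplying the completed stalk at each $p\in\Sigma'$ by $\gamma_{a,p}$. Equip it with
$$D_a=D-\hbar\sum_i\mu_i\frac{df_i}{f_i}.$$
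Outside $\Sigma'$, this operator is regular by (i) and \eqref{eq:orders}. At $p\in\Sigma'$, formula \eqref{eq:leibniz} gives
\begin{equation}\label{eq:local}
\gamma_{a,p}^{-1}D_a\gamma_{a,p}=D-\hbar\Big(\sum_i\mu_in_{iQ}\Big)_{Q|p}\frac{dz}{z}.
\end{equation}
The last term vanishes if $p\notin\Sigma$. If $p\in\Sigma$, then, by (ii) and \eqref{eq:orders}, the bracket acts on $\widehat\E_{p,\rho}$ as the scalar $\sum\mu_i\partial_i\rho$. So $D_a$ is logarithmic along $\Sigma$ and regular elsewhere.

The $(\tau_a\E)_j$ form a compatible system of vector bundles on the $\Pb^1_{O/\hbar^j}$. By Grothendieck's existence theorem, they come from a bundle $\tau_a\E$ on $\Pb^1_O$. The theorem applies to $D_a$ too, viewed as a linear map on the sheaf of principal parts. Since $D_a\equiv D\pmod\hbar$, we obtain an object of $\Cat$, functorially in $\E$.

(1) The operator $D_a$ commutes with the $\pi_\lambda$, so twisting does not change the action of $B$. Moreover $\gamma_{a,p}\gamma_{a',p}=\gamma_{aa',p}$.

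(2) By \eqref{eq:exponents}, an exponent of $\E\in\Cat_{w+b(\mu)}$ has the form $\ell(v/\hbar+w+b(\mu))+c$. It occurs on the summand with $\rho=\ell(v)$. By \eqref{eq:local}, twisting lowers it by $\sum\mu_i\partial_i\ell(v)=\ell(b(\mu))$.

(3) Let $a=\iota(g)$ and $f=\prod f_i^{g_i}$. Then $f^{-1}D_af=D$, and $f^{-1}\gamma_{a,p}$ has components $z^{-\sum g_in_{iQ}}$. By (i), (ii) and \eqref{eq:orders}, multiplication by $f^{-1}$ maps $(\tau_a\E)_j$ onto a sheaf between $\E_j(-m\Sigma)$ and $\E_j(m\Sigma)$, with $m$ independent of $j$. These maps algebraize to a horizontal map $\tau_a\E\to\E(m\Sigma)$ that is generically an isomorphism.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:contiguity} in case {\rm(II)}]
We may assume that the endomorphism algebras of $N$ and $N'$ have the same dimension $\nu$. With $\E$ and $\E'$ as in Lemma~\ref{lem:models}(3), put
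$$N_a(w)=\big(\tau_a\E(w+b(\mu))\big)_\eta,\qquad X=\{a\in J: N_a(w)\cong N'(w)\text{ for all }w\in C_0^r\}.$$
By Proposition~\ref{prop:twist}(3), $T=\iota^{-1}(X)$.

\emph{$X$ is empty or a coset.} Let $\mathsf D_w$ be the category of differential modules that come from $\Cat_w$. By Lemma~\ref{lem:models}(1), $\tau_a$ induces an $F$-linear equivalence $\mathsf D_{w+b(\mu)}\to\mathsf D_w$. Hence $J$ acts on the set of families $(P(w))_w$ of isomorphism classes, $P(w)\in\mathsf D_w$, by
$$(aP)(w)=\tau_aP(w+b(\mu)).$$
The set $X$ is a transporter for this action.

\emph{$X$ is an intersection of computable closed sets.} By Lemma~\ref{lem:models}(2), the monomorphisms of $\mathsf D_w$ are the injective maps and its subobjects are the submodules. So our equivalences preserve simple modules. Thus $N_a(w)$ is semisimple, and its endomorphism algebra has dimension $\nu$. For semisimple modules $P$ and $P'$, with multiplicities $m_S$ and $m'_S$, we have
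$$\dim\Hom(P,P)+\dim\Hom(P',P')-2\dim\Hom(P,P')=\sum_S(m_S-m'_S)^2\dim\Hom(S,S).$$
Hence $N_a(w)\cong N'(w)$ if and only if $\dim\Hom(N_a(w),N'(w))\geq\nu$. By Lemma~\ref{lem:models}(1), $X=\bigcap_jX_j$, where
$$X_j=\big\{a:\dim_{C_0}\Hom\big((\tau_a\E(w+b(\mu)))_j,\ \E'(w)_j\big)\geq j\nu\text{ for all }w\big\}.$$

Fix $j$. Cover $\Pb^1_{C_0}$ by finitely many open sets on which $\E_j$ and $\E'_j$ have bases, and express these in the bases of Lemma~\ref{lem:spectral}. Modulo $\hbar^j$, the map $\varphi_w$ is polynomial in $w$. So, for $\E(w+b(\mu))_j$ and $\E'(w)_j$, the base change matrices, their inverses, the connection matrices and the projectors $\pi_\lambda$ are computable polynomials in $w$ and $\mu$. The matrices of $\gamma_{a,p}^{\pm1}$ are then computable Laurent series in $z$ over $C_0[w,\mu,u^{\pm1}][\hbar]/(\hbar^j)$.

A morphism is a matrix over $C_0(x)[\hbar]/(\hbar^j)$ that is horizontal and respects the stalks. Its poles are therefore bounded by a divisor independent of $(w,a)$, and the morphisms are the solutions of one finite linear system with coefficients in $C_0[w,\mu,u^{\pm1}]$. The set $X_j$ is defined by the vanishing, identically in $w$, of the minors of a certain size. So it is Zariski closed and computable.

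\emph{The procedure.} For $j=1,2,\ldots$, test by (A1) whether $X_1\cap\cdots\cap X_j$ is empty or a coset. If so, compute its preimage $T_j\supset T$ in $G$ by (A3). If $T_j$ is empty, so is $T$. If $T_j=g_0+\langle g_1,\ldots,g_m\rangle$, test by (A2) whether $g_0,g_0+g_1,\ldots,g_0+g_m$ lie in $T$. If they do, then $T=T_j$, because $T$ is a coset. In all other cases, go on to $j+1$. Since $J$ is Noetherian, $X_1\cap\cdots\cap X_j=X$ for large $j$, and the procedure stops.
\end{proof}

\section{Galois Groups with Difference Parameters}\label{sec:galois}

Let $\End(M)=M\otimes M^\vee$, and let $\Sc$ be the set of its composition factors over $K$.

\begin{theo}\label{thm:main}
Let $G$ act by shifts and rescalings. Given $A$ and the transporters between the elements of $\Sc$, one can compute a window for $H$. In particular, one can compute a window from $A$ alone if
\begin{itemize}
\item[\rm(I)] all parameters are rescaled, or
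\item[\rm(II)] all variables are shifted, and $M$ is Fuchsian.
\end{itemize}
\end{theo}

The second assertion follows from the first by Corollary~\ref{cor:simple}. To prove the first, let $U$ be the unipotent radical of $H$, let $R=H^\circ/U$, and let $Z$ be the center of $R$. Surjections of algebraic groups preserve identity components and unipotent radicals, and surjections of connected reductive groups preserve centers. Hence
$$U_V=H_V^\circ\cap\prod_{g\in V}U_g,\qquad Z_V=R_V\cap\prod_{g\in V}Z_g .$$
By Lemma~\ref{lem:devissage}, a common window for $R/Z$, $Z$ and $U$ is a window for $H^\circ$. We treat these three groups in turn and then pass from $H^\circ$ to $H$. In this section, $\Sigma\subset k$ denotes the set of finite poles of $A/\delta(x)$, regarded as places of $K$.

\subsection{The reductive quotient}

\begin{lemma}\label{lem:adjoint}
A set $W$ adapted to $\Sc$ is a window for $R/Z$.
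\end{lemma}
\begin{proof}
The group $R/Z$ is a product of simple adjoint groups. Each factor maps isomorphically onto a factor of $R_g/Z_g$ for the $g$ in some set, its support, and trivially for the other $g$. So $R/Z$ is cut out of $\prod R_g/Z_g$ by identifying, for each factor, its copies along its support.

The Lie algebra of an $H$-orbit of factors is an irreducible representation of $H$. It corresponds to a simple differential module $S$. Different orbits give non-isomorphic modules, since the kernels of the representations differ. The orbits that occur in $R_0/Z_0$ give a subset $\Sc_0\subset\Sc$, and a factor belonging to $S$ has support $\{g:S\in g\Sc_0\}$. By Lemma~\ref{lem:chain}, the identifications within translates of $W$ imply all others.
\end{proof}

\begin{lemma}\label{lem:center}
One can compute a window for $Z$.
\end{lemma}
\begin{proof}
For a simple differential module $N$ over $\Kb$, let $[N]$ be its central character. Thus $\sum m_i[N_i]=0$ means that the center of the Galois group of $\bigoplus N_i$ acts trivially on $\bigotimes N_i^{\otimes m_i}$. These Galois groups are connected and reductive, so the condition does not change when further simple modules are added. The $[N]$ generate a $\Zb[G]$-module.

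Let $N_1,\ldots,N_s$ be the composition factors of $M\otimes\Kb$. Then $R$ is the Galois group of the $gN_i$, and $Z$ is the subgroup of $\prod_{g,i}\Gb_m$ defined by the $\Zb[G]$-linear relations among the $[N_i]$. It suffices to find a finite set that supports generators of these relations.

Over $\Kb$, a module has a matrix in the Lie algebra of its Galois group \cite[Proposition~1.31 and Corollary~1.32]{vdPS}. An irreducible representation of a reductive Lie algebra is a tensor product over the center and the simple ideals. So $N_i$ is the tensor product of a module $L_i$ of rank one and of simple modules with almost simple Galois groups. For $S\in G\Sc_0$, let $\Delta_S$ be the group generated by the $[N]$ such that $N$ has an almost simple Galois group whose adjoint module is a summand of $S\otimes\Kb$. Then
$$g\Delta_S=\Delta_{gS},\qquad [N_i]-[L_i]\in\sum_{S\in\Sc_0}\Delta_S .$$
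The Galois group of finitely many such modules $N$ and modules of rank one is covered by the product of a torus and simply connected almost simple groups. Each of the modules is a representation of just one of these factors. Hence the sum of the $\Delta_S$ and the group of classes of rank one is direct. Moreover $|\Delta_S|\le2^n$, because a semisimple group of rank at most $n$ has a center of order at most $2^n$.

Our relation module is thus the intersection of those of the $[L_i]$ and of the $[N_i]-[L_i]$. The class of $L_i$ in $\Kb/\delta\log\Kb^*$ is the trace of a matrix of $N_i$ divided by $\rk N_i$. So the first module is computed by Proposition~\ref{prop:one} and (A1).

As for the second, $\bigoplus_S\Delta_S$ is a finite direct sum of modules induced from groups $\Delta_S$ with $S\in\Sc_0$. The stabilizers and transporters are known, and $|\Delta_S|\le2^n$. So there is an explicit finite list of possibilities for this module together with the elements $[N_i]-[L_i]$. Compute generators of the intersection for each possibility, and take the union of their supports.
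\end{proof}

\subsection{The unipotent radical}

Let $K[G]$ be the skew group ring. The next lemma lets us bound the support of relations without computing their coefficients.

\begin{lemma}\label{lem:groebner}
There is a computable function $\beta$ with the following property. If a matrix over $K[G]$ has at most $m$ rows and columns and entries supported in $[-m,m]^d$, then the relations among its rows are generated by vectors supported in $[-\beta(d,m),\beta(d,m)]^d$.
\end{lemma}
\begin{proof}
After translating the rows, we can work in the skew polynomial ring $K[\N^d]$, of which $K[G]$ is an Ore localization. Buchberger's algorithm and Schreyer's description of the relations hold in this ring; compare \cite{Levin}. Use an order compatible with the degree. Each new basis element has at most twice the largest earlier degree, and its leading monomial is not divisible by an earlier one. The sequences of monomials with these two properties and with bounded initial terms form a finitely branching tree that depends only on $d$ and $m$. By Dickson's lemma, it has no infinite branch, so it is finite and can be listed. This bounds the number of steps, and hence the degrees of all cofactors and relations.
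\end{proof}

\begin{lemma}\label{lem:unipotent}
One can compute a window for $U$.
\end{lemma}
\begin{proof}
Let $P_V$ be the differential module corresponding to the dual of $\Lie U_V$, and let $P=\bigcup_VP_V$. Then $P$ is a quotient $K[G]$-module of
$$\bigoplus_{g\in G}\End(gM)^\vee=K[G]^{n^2},$$
and $P_V$ is the image of the vectors supported in $V$. If the kernel is generated by vectors supported in $W$, then $W$ is a window for $\Lie U$. By the exponential map, it is then a window for $U$.

Put $\Lambda_V=V\Sc\sqcup(V\Sc\times V\Sigma)$ and $\Lambda=\bigcup_V\Lambda_V$. Transporters in the powers $\Lambda^j$ are computable, being intersections of known cosets.

\emph{Claim. The $K[G]$-module $P$ has a filtration of length at most $n^2$ in which every quotient embeds into a module $\bigoplus_{\lambda\in\Lambda^j}Q_\lambda$, with $j<n$ and $gQ_\lambda=Q_{g\lambda}$. The $\dim_KQ_\lambda$ have a computable bound, and elements of $P_V$ have components only in $\Lambda_V^j$.}

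Let $P^j\subset P$ be the annihilator of the $(j+1)$st term of the lower central series of $\Lie U$. Then $P^0=0$ and $P^{n-1}=P$. The dual of the $j$-fold bracket is a $G$-equivariant embedding
$$P^j/P^{j-1}\hookrightarrow(P^1)^{\otimes j},$$
and it sends $P^j\cap P_V$ into $(P^1\cap P_V)^{\otimes j}$. Taking tensor products of filtrations, it suffices to give a filtration of $P^1$ of length two with the stated properties for $j=1$.

As $U$ acts trivially on its abelianization, $P^1$ is semisimple. So $P^1=\bigoplus_SS\otimes_k\Hom(S,P^1)$, and only $S\in V\Sc$ occur in $P^1\cap P_V$. Since $H_V/U_V$ is reductive, inflation and restriction give
$$\Hom(S,P^1\cap P_V)=\Ext^1_{H_V}(\mathbf 1,S^\vee)\subset\Ext^1_K(\mathbf 1,S^\vee).$$
The identification sends an extension to the dual of the action of $\Lie U_V$ on it, so it commutes with $G$. Restricting extensions to the fields $k((x-p))$ gives a $K[G]$-linear map
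$$P^1\longrightarrow\bigoplus_{S,\ p\in k}S\otimes_k\Ext^1_{k((x-p))}(\mathbf 1,S^\vee).$$
The representations of $H_V$ correspond to modules without singularities outside $V\Sigma\cup\{\infty\}$. So $P^1\cap P_V$ contributes only to the pairs in $V\Sc\times V\Sigma$. Each local Ext group has dimension at most $\rk S\le n^2$.

The kernel of this map is graded by $S$. For $S\in\Sc$, the extensions that occur in it are connections on $\Ab^1\setminus\Sigma$. By the index formula \cite[II.6]{Deligne}, they form a space of dimension at most $n^2|\Sigma|$ plus the sum of the irregularities of $\End(M)$. The same bound holds for the translates of $S$. This proves the claim.

Write the filtration as $P=\mathcal F_0\supset\mathcal F_1\supset\cdots\supset0$. Suppose that the kernel of $K[G]^{n^2}\to P/\mathcal F_i$ is generated by vectors supported in a known finite set $V$. This holds for $i=0$. At most $n^2|V|$ such vectors are needed. Their images in $\mathcal F_i/\mathcal F_{i+1}$ are $K$-linear combinations of basis vectors of the $Q_\lambda$, $\lambda\in\Lambda_V^j$.

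These basis vectors generate $\bigoplus_{\lambda\in G\Lambda_V^j}Q_\lambda$. The relations among them identify $gQ_\lambda$ with $g'Q_{\lambda'}$ whenever $g\lambda=g'\lambda'$. By Lemma~\ref{lem:chain}, they are generated by relations supported in a set adapted to $\Lambda_V^j$. So the relations among our images are read off from the relations among the rows of a matrix whose size and support we can bound. Lemma~\ref{lem:groebner} now gives a finite set that supports generators of the kernel for $P/\mathcal F_{i+1}$. After at most $n^2$ steps, we reach $P$.
\end{proof}

\subsection{The group of components}

We use the following theorem of B\'eaur and Kari \cite[Section~3]{BK}. Let $\Phi\to\Phi'$ be a homomorphism of finite groups, and let $\Gamma\subset\Phi^G$ be a closed shift-invariant subgroup, given by a window $W$ and the group $\Gamma_W$. Then one can compute a window for the image of $\Gamma$ in $\Phi'^G$.

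\begin{lemma}\label{lem:finite}
Let $L/K$ be a Galois extension of degree at most $m$, unramified outside $\infty$ and a finite set $\Sigma_0\subset k$. From $m$ and $\Sigma_0$, one can compute a window for the image of $\Gal(\Kb/K)$ in $\prod_g\Gal(gL/K)$.
\end{lemma}
\begin{proof}
For finite $\Xi\subset k$, let $L_\Xi$ be the compositum of all Galois extensions of degree at most $m$ that are unramified outside $\Xi\cup\{\infty\}$. By Riemann's existence theorem, $\Phi_\Xi=\Gal(L_\Xi/K)$ is the free group on inertia generators $c_p$, $p\in\Xi$, modulo the intersection of the normal subgroups of index at most $m$. This is a computable finite group.

Let $\Xi_1,\ldots,\Xi_s\subset\Xi$. We claim that automorphisms $\sigma_i$ of the $L_{\Xi_i}$ that agree pairwise on the $L_{\Xi_i\cap\Xi_j}$ have a common extension. Let $e_i$ be the endomorphism of $\Phi_\Xi$ that fixes $c_p$ for $p\in\Xi_i$ and kills the other $c_p$. The $e_i$ are commuting idempotents. Restriction to $L_{\Xi_i}$ is identified with $e_i\colon\Phi_\Xi\to e_i\Phi_\Xi$, and the hypothesis reads $e_i\sigma_j=e_j\sigma_i$. If $e_i\sigma=\sigma_i$ for $i<s$, then $\sigma'=\sigma\,e_s(\sigma)^{-1}\sigma_s$ satisfies $e_i\sigma'=\sigma_i$ for $i\le s$. The claim follows by induction.

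Let $\Gamma$ be the image of $\Gal(\Kb/K)$ in $\prod_g\Gal(L_{g\Sigma_0}/K)$. By Lemma~\ref{lem:transporters}, we can compute a set $W$ adapted to the set of all subsets of $\Sigma_0$. Suppose that $(\sigma_g)$ restricts to an element of $\Gamma_{g+W}$ for every $g$. Lemma~\ref{lem:chain}, applied to $\lambda=g\Sigma_0\cap g'\Sigma_0$, shows that $\sigma_g$ and $\sigma_{g'}$ agree on $L_\lambda$. By the claim and compactness, $(\sigma_g)\in\Gamma$. So $W$ is a window for $\Gamma$.

Through $\sigma\mapsto(g^{-1}\sigma g)_g$, the group $\Gamma$ becomes a closed shift-invariant subgroup of $\Phi_{\Sigma_0}^G$. The group in the statement is its image under $\Phi_{\Sigma_0}\to\Gal(L/K)$. There are finitely many possibilities for $\Gamma_W$ and for this quotient. Apply the theorem of B\'eaur and Kari to each, and take the union of the windows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
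Lemmas~\ref{lem:adjoint}, \ref{lem:center} and~\ref{lem:unipotent} give a window $W_1$ for $H^\circ$. Let $L$ be the fixed field of $H_{W_1}^\circ$. Its degree is computed by (A2), and it is unramified outside $W_1\Sigma\cup\{\infty\}$. Let $W_2$ be the window given by Lemma~\ref{lem:finite}. We show that $W=W_1+W_2$ is a window for $H$.

Let $h|_{g+W}\in H_{g+W}$ for all $g$. Each $h|_{g+W_1}$ defines an element of $H_{g+W_1}/H^\circ_{g+W_1}=\Gal(gL/K)$. By the choice of $W_2$, these elements come from a single element of $H$. After dividing by it, $h|_{g+W_1}\in H_{g+W_1}^\circ$ for all $g$. Hence $h\in H^\circ$.
\end{proof}

\subsection{Consequences and limits}

To write down difference equations, we choose the $Y_g$ compatibly. Adjoin a parameter $x_0$ on which $G$ acts as it does on $x$; if $x$ is fixed, an ordinary point $x_0\in C$ will do. Put $k_0=\overline{k(x_0)}$, and let $Y\in\GL_n(k_0[[x-x_0]])$ be the fundamental matrix with $Y(x_0)=1$. The group $G$ acts on $k_0[[x-x_0]]$, and we take $Y_g=g(Y)$. Then $I$ is a difference ideal, and $H$ is a $G$-algebraic group over $k_0$ in the sense of \cite{OW}.

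\begin{cor}\label{cor:group}
In cases {\rm(I)} and {\rm(II)}, one can
\begin{enumerate}
\item compute finite sets that generate $I$ and the ideal of $H$ as difference ideals;
\item decide whether the Picard--Vessiot extensions of the $gM$, $g\in G$, are linearly disjoint;
\item compute the difference transcendence degree $\lim_m m^{-d}\dim H_{[1,m]^d}$ of the entries of $Y$.
\end{enumerate}
\end{cor}
\begin{proof}
Galois groups commute with the extension of constants $k\subset k_0$, so the set $W$ from Theorem~\ref{thm:main} is still a window. Compute $I_W$ and $H_W$ by (A2). Then (1) follows from Lemma~\ref{lem:ideal}. For (2), $H=\prod_gH_g$ if and only if $H_W=\prod_{g\in W}H_g$. For (3), linearizing the equations of $H$ gives a finite presentation of the dual of $\Lie H$ over $k_0[G]$. The limit is the rank of this module, which is computed by Gr\"obner bases \cite{Levin}.
\end{proof}

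\begin{rem}\label{rem:semigroups}
A finitely generated commutative semigroup, such as $\N^n\times\Zb/n_1\Zb\times\cdots\times\Zb/n_r\Zb$, is a quotient of some $\N^d$. Its actions by shifts and rescalings extend to $\Zb^d$, and every finite subset of $\Zb^d$ has a translate in $\N^d$. So our results describe the relations for these semigroups too. They also cover groups that contain $G$ with finite index: replace $M$ by the direct sum of its transforms under coset representatives. An example is the group generated by the integer shifts of the hypergeometric parameters and the substitutions $b\mapsto c-b$, $x\mapsto x/(x-1)$ of Pfaff's transformation.
\end{rem}

\begin{rem}
We do not know whether Theorem~\ref{thm:contiguity} holds for parameter shifts with irregular singularities. Theorem~\ref{thm:main} nevertheless applies whenever the composition factors of $M$ have finite orbits. Indeed, the elements of $\Sc$ then have finite orbits too, and Remark~\ref{rem:orbit} gives their transporters. This covers the equations of Kummer and Bessel and all their iterated extensions.
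\end{rem}

Finally, some hypothesis on the semigroup is necessary.

\begin{ex}
Let the free semigroup $\N*\cdots*\N$ fix $x$ and act on $(t_1,t_2,t_3)$ through nonsingular matrices $B_1,\ldots,B_m$ with nonnegative integer entries. Put
$$y=\log\big(x-t_1-t_2^2-t_3^3\big).$$
Such a matrix is determined by the image of $t_1+t_2^2+t_3^3$ under it. By Ostrowski's theorem, the transforms of $y$ are algebraically independent over $K$ if and only if distinct words in the $B_i$ give distinct matrices. This property is undecidable \cite{CHK}, and the matrices used in the proof are nonsingular. So Corollary~\ref{cor:group}(2) fails for free semigroups, even for this one Fuchsian equation.
\end{ex}

\end{document}
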